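# Exact thermal properties of the Dirac oscillator with a minimal length, and sharp bounds on its specific heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical partition function of the Dirac oscillator with a minimal length $\hbar\sqrt\beta$ is obtained exactly in every dimension $d$, for every $\beta>0$, frequency and temperature, with all angular momenta included. Its high-temperature expansion converges, and the specific heat tends to $d\,k_B$. This corrects and extends the Epstein zeta formulas of Boumali, Chetouani and Hassanabadi. We then prove sharp bounds that hold at all temperatures. In one dimension, the specific heat stays below $k_B$ if and only if the minimal length is at least the reduced Compton wavelength. For smaller lengths it has a peak whose height decreases strictly with $\beta$. It stays below $2k_B$ for all $\beta>0$ if and only if $\hbar\omega\le m_0c^2$. In two dimensions, for $\beta m_0\hbar\omega\le1/300$, we find the exact frequency above which it exceeds $2k_B$.

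## I. Introduction

The Dirac oscillator, introduced by Itô, Mori and Carriere [1] and named by Moshinsky and Szczepaniak [2], is one of the few solvable relativistic bound-state problems. Pacheco, Landim and Almeida [3] found that its one-dimensional specific heat tends to $2k_B$ at high temperature. Zeta functions were later applied to the same problem [4], and Castaño-Yepes et al. [5] stressed that all poles of the Mellin integrand must then be kept.

A minimal length enters through the commutator $[x_i,p_j]=i\hbar\delta_{ij}(1+\beta p^2)$ [6]. The deformed oscillator was solved in one dimension by Nouicer [7], in two by Menculini, Panella and Roy [8], and in three by Quesne and Tkachuk [9]. Its thermodynamics has been treated by high-temperature approximation [7], by a truncated Euler–Maclaurin formula at first order in the deformation [10], and by algebraic and zeta-function methods [11–13]. Nonrelativistic oscillators have been treated semiclassically [14].

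We use the variables

$$
r=\frac{\hbar\omega}{m_0c^2},\qquad \alpha=\frac{\beta}{\beta_0},\qquad \beta_0=\frac1{m_0^2c^2},\qquad \lambda=\frac1{\alpha r},\qquad \tau=\frac1t=\frac{k_BT}{m_0c^2}.
$$

For the one-dimensional levels $E_n=\sqrt{1+2rn+\alpha r^2n^2}$, Boumali, Chetouani and Hassanabadi [11] proposed, for $r=1$ and $\alpha>1$,

$$
Z_{1D}=\frac{2\pi}{\alpha\sqrt{\alpha-1}}\,\tau^2+\frac{\tau}{\sqrt\alpha}-1. \tag{1}
$$

This formula cannot hold, because $E_n\ge r\sqrt\alpha\,n$ implies $Z_{1D}\le1+\tau/(r\sqrt\alpha)$. In its derivation, a single sum is replaced by the Epstein function of a double lattice sum. The restriction $\alpha>1$ comes from the same step. The two-dimensional formula of [11] also leaves out the angular degeneracy.

Our first aim is to replace these formulas by an exact one in any dimension (Theorem 1). Our second aim is to control the specific heat over the whole temperature axis, which no truncated expansion can do (Theorems 2 and 3). As far as we know, these results are new, apart from one implication credited in Sec. III B.

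Section II sets up the tools and computes the partition function. Section III treats the thermal quantities, and Sec. IV concludes.

## II. Partition function of a Dirac oscillator in $d$ dimensions

### A. Framework

As in [11], we use the one-particle canonical ensemble of positive-energy states. With energies in units of $m_0c^2$ and $k_B=1$,

$$
Z=\sum_ne^{-tE_n},\quad \mathcal F=-\tau\ln Z,\quad \mathcal U=-\partial_t\ln Z,\quad \mathcal S=\ln Z+t\,\mathcal U,\quad \mathcal C=t^2\partial_t^2\ln Z=\mathrm{Var}(tE).
$$

For any constant $m$,

$$
\mathcal C=m+t^2\partial_t^2\ln(t^mZ). \tag{2}
$$

We need three classical summation formulas [15]. Let $f$ be holomorphic for $\mathrm{Re}\,x\ge x_0$ and bounded there by a polynomial times $e^{-\eta\,\mathrm{Re}\,x}$, with $\eta>0$. The Abel–Plana formula reads

$$
\sum_{n\ge0}f(x_0+n)=\int_{x_0}^\infty f\,dx+\frac{f(x_0)}2+i\int_0^\infty\frac{f(x_0+iy)-f(x_0-iy)}{e^{2\pi y}-1}\,dy. \tag{3}
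$$

For smooth $H$ with rapidly decreasing derivatives, the Euler–Maclaurin formulas are

$$
\sum_{n\ge0}H(x_0+n)=\int_{x_0}^\infty H\,dx+\frac{H(x_0)}2-\frac{H'(x_0)}{12}+\varrho_1, \tag{4}
$$

$$
\sum_{n\ge0}H(x_0+\tfrac12+n)=\int_{x_0}^\infty H\,dx+\frac{H'(x_0)}{24}+\varrho_2, \tag{5}
$$

with $|\varrho_{1,2}|\le\frac1{384}\int_{x_0}^\infty|H^{(4)}|\,dx$. The constant is $1/4!$ times the oscillation $1/16$ of the Bernoulli polynomial $B_4$ on $[0,1]$.

The global bounds rest on two lemmas. The first uses the sign-change method of Karlin and Novikoff [16]. Melbourne and Palafox-Castillo [17] used a related two-crossing argument to compare log-concave sequences with geometric ones.

**Lemma 1.** *Let $(E_n)$ and $(E_n')$ be infinite spectra, listed with multiplicity, whose partition functions are finite for all $t>0$. Suppose that $E_n=\varphi(E_n')$ with $\varphi$ strictly increasing and strictly convex. If two Gibbs states of these spectra have the same entropy, then $\mathcal C<\mathcal C'$.*

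*Proof.* Write the two sets of probabilities as $e^{-u_n}$ and $e^{-u_n'}$. Then $u_n=\psi(u_n')$, where the piecewise linear interpolant $\psi$, continued linearly to the left, is strictly increasing, convex and not affine. Put

$$
D(y)=\#\{n:u_n\le y\}-\#\{n:u_n'\le y\}.
$$

This step function is not identically zero. Integrating term by term, and using normalization and equality of entropies, we get

$$
\int De^{-y}dy=\int yDe^{-y}dy=0,\qquad \int y^2De^{-y}dy=\mathcal C-\mathcal C'.
$$

The set $J=\{y:\psi(y)<y\}$ is an interval. For $y\in J$, $u_n'\le y$ implies $u_n<y$, so $D(y)\ge0$. For $y\notin J$, $u_n'>y$ implies $u_n>y$, so $D(y)\le0$. If $J$ were empty or unbounded, $D$ would change sign at most once, which the two vanishing integrals forbid. Hence $J=(y_1,y_2)$, and

$$
\mathcal C-\mathcal C'=\int(y-y_1)(y-y_2)De^{-y}dy<0.\qquad\square
$$

For increasing functions $E(x)$ and $\tilde E(x)$, the chain rule shows that $E$ is a strictly convex function of $\tilde E$ whenever $E_{xx}/E_x>\tilde E_{xx}/\tilde E_x$.

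The second lemma passes from $E^2$ to $E$. It uses Prékopa's theorem [18], which says that a marginal of a log-concave function is log-concave. That theorem was applied to variance bounds for continuous densities in [19].

**Lemma 2.** *Let $\Phi(s)=s\sum_ne^{-sE_n^2}$ be bounded, with $\Phi(s)=\Phi_0[1+\sigma s+o(s)]$ as $s\to0$ and $\Phi_0>0$. If $\sigma>0$, then $\mathcal C>2$ at some temperature. If $\sigma\le0$ and $\Phi$ is log-concave, then $\sup_\tau\mathcal C=2$.*

*Proof.* The identity $e^{-tE}=\pi^{-1/2}\int_0^\infty\xi^{-1/2}e^{-\xi-t^2E^2/4\xi}d\xi$ gives

$$
t^2Z=\frac4{\sqrt\pi}\int_0^\infty\xi^{1/2}e^{-\xi}\,\Phi\!\left(\frac{t^2}{4\xi}\right)d\xi. \tag{6}
$$

Since $|\Phi(s)-\Phi_0|/s$ is bounded, dominated convergence yields $t^2Z=2\Phi_0[1+\sigma t^2/2+o(t^2)]$. For $\sigma>0$ such a function is not log-concave, and (2) gives the first claim.

In the second case, $\ln\Phi$ is concave and nonincreasing. The function $t^2/\xi$ is jointly convex, so the integrand of (6) is log-concave in $(t,\xi)$. Prékopa's theorem and (2) give $\mathcal C\le2$. If $\mathcal C\le2-\eta$ held everywhere with $\eta>0$, then $\ln(t^{2-\eta}Z)$ would be concave, hence bounded above as $t\to0$. This contradicts $t^2Z\to2\Phi_0$. $\square$

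### B. Levels and multiplicities

The spectrum is known for $d\le3$ [7–9]. We recall the calculation for general $d\ge2$ in order to count states. In momentum space, $E^2=1+\mathcal B^\dagger\mathcal B$, where

$$
\mathcal B=\boldsymbol\sigma\cdot\mathbf p+r(1+\alpha p^2)\,\boldsymbol\sigma\cdot\nabla_p
$$

and the measure is $d^dp/(1+\alpha p^2)$. The angular part is the Dirac operator of the sphere $S^{d-1}$. Its eigenvalues are $k=\pm(\ell+\frac{d-1}2)$, $\ell\ge0$, each with multiplicity $g_d\binom{\ell+d-2}{\ell}$, where $g_d=2^{\lfloor(d-1)/2\rfloor}$ [20].

Extract the factor $p^{-(d-1)/2}$ and put $\sqrt\alpha\,p=\tan\theta$. Then $\mathcal B$ becomes $r\sqrt\alpha\,[\partial_\theta-k\cot\theta+(\lambda-k)\tan\theta]$, and

$$
\frac{E^2-1}{\alpha r^2}=-\partial_\theta^2+\frac{k(k-1)}{\sin^2\theta}+\frac{(\lambda-k)(\lambda-k-1)}{\cos^2\theta}-\lambda^2 .
$$

A complete set of eigenfunctions is $\sin^\mu\theta\cos^\nu\theta\,P_n^{(\mu-1/2,\nu-1/2)}(\cos2\theta)$, with eigenvalues $(2n+\mu+\nu)^2-\lambda^2$. Here $\mu=k$ if $k>0$, and $\mu=1-k$ otherwise. Likewise $\nu=\lambda-k$ if $k<\lambda$, and $\nu=1-\lambda+k$ otherwise.

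These exponents are forced by square integrability of the spinor, except for at most one $k$, namely one with $|k-\lambda|<\frac12$. There we follow the boundary condition of [8], and we put $k=\lambda$ in the second case. Unlike [9], we do not discard channels with infinite $\langle p^2\rangle$. Such choices change $Z$ by $O(\tau)$, so they affect subleading terms only.

All levels now take the form

$$
E(x)=\sqrt{1+bx+ax^2},\qquad (b,a)=\begin{cases}(2r,\ \alpha r^2),&d=1,\\(4r,\ 4\alpha r^2),&d\ge2.\end{cases} \tag{7}
$$

For $d\ge2$, the three ranges $0<k<\lambda$, $k<0$ and $k\ge\lambda$ give, respectively,

$$
x=n,\qquad x=n+\ell+\tfrac d2,\qquad x=n+\ell+\tfrac d2-\lambda .
$$

Let $L$ be the number of $\ell\ge0$ with $\ell+\frac{d-1}2<\lambda$. Put $G=\binom{L+d-2}{d-1}$ and $Q(x)=\binom{x+d/2-1}{d-1}$. Summing over $\ell$ gives three towers of levels $x=x_0,x_0+1,\dots$, with polynomial multiplicities $P(x)$:

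$$
(x_0,P)=(0,\ g_dG),\qquad \left(\tfrac d2,\ g_dQ(x)\right),\qquad \left(L+\tfrac d2-\lambda,\ g_d[Q(x+\lambda)-G]\right). \tag{8}
$$

For $d=1$ there is a single tower, $(x_0,P)=(0,1)$. Let $\Pi$ be the sum of the polynomials $P$. Thus $\Pi=1$ for $d=1$, and $\Pi=g_d[Q(x)+Q(x+\lambda)]$ for $d\ge2$.

For $d=2$ we have $L=\lceil\lambda-\frac12\rceil$, and we write $\delta=L-\lambda\in[-\frac12,\frac12)$. In agreement with [8], the level $x=N\ge0$ has multiplicity $N+L$, and the level $x=j+\delta$, $j\ge1$, has multiplicity $j$.

### C. The exact thermal function

Put $q=b/2a$ and $\kappa=1-1/\alpha$. Then $\sqrt a\,q=\alpha^{-1/2}$ and

$$
E^2=a(x+q)^2+\kappa. \tag{9}
$$

In the half-plane $\mathrm{Re}\,x\ge0$, $E^2$ is real only for real $x$, where $E^2\ge1$. So the principal root is holomorphic there, with $\mathrm{Re}\,E>0$. Factoring (9) gives

$$
|E-\sqrt a(x+q)|\le|\kappa|\sqrt\alpha. \tag{10}
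$$

Hence (3) applies to $f=Pe^{-tE}$ in each tower. We obtain $Z_d=W+R$, with $W=\int_0^\infty\Pi e^{-tE}dx$ and

$$
R(t)=\sum_{\rm towers}\left[\frac{f(x_0)}2-\int_0^{x_0}f\,dx+i\int_0^\infty\frac{f(x_0+iy)-f(x_0-iy)}{e^{2\pi y}-1}\,dy\right]. \tag{11}
$$

For complex $t$, (10) bounds $|f(x_0\pm iy)|$ by a polynomial in $y$ times $e^{\sqrt a|\mathrm{Im}\,t|y}$, locally uniformly in $t$. Therefore $R$ is holomorphic in the strip $|\mathrm{Im}\,t|<2\pi/\sqrt a$.

To evaluate $W$, put $c_\pm=(1\pm\alpha^{-1/2})/2$ and substitute

$$
\sqrt a\,(x+q)=c_+\rho-c_-/\rho,\qquad E=c_+\rho+c_-/\rho .
$$

This is consistent with (9), because $4c_+c_-=\kappa$. Since $|c_-|<c_+$, it maps $\rho\ge1$ increasingly onto $x\ge0$. The expression

$$
\Pi(x)\frac{dx}{d\rho}=\sum_{j=1-d}^{d+1}w_j\rho^{-j}
$$

is a Laurent polynomial, which defines the $w_j$. We expand $e^{-c_-t/\rho}$, uniformly on $\rho\ge1$, and integrate term by term using $\mathcal E_n(z)=\int_1^\infty\rho^{-n}e^{-z\rho}d\rho$.

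For $n\le0$, the function $z^{1-n}\mathcal E_n(z)$ is entire. For $n\ge1$, with $\Psi$ the digamma function [15],

$$
\mathcal E_n(z)=\frac{(-z)^{n-1}}{(n-1)!}\,[\Psi(n)-\ln z]-\sum_{l\ge0,\ l\ne n-1}\frac{(-z)^l}{(l-n+1)\,l!}. \tag{12}
$$

Both the coefficient of $\ln z$ and the remaining part are entire and bounded by $ne^{|z|}$. They can therefore be summed separately over the expansion. We have proved the following.

**Theorem 1.** *For every $d\ge1$ and all $\alpha,r,t>0$,*

$$
Z_d=\sum_{j=1-d}^{d+1}w_j\sum_{m=0}^\infty\frac{(-c_-t)^m}{m!}\,\mathcal E_{j+m}(c_+t)+R(t). \tag{13}
$$

*The series converges factorially at every temperature. Moreover,*

$$
t^dZ_d=A(t)+t^d\Lambda(t)\ln t, \tag{14}
$$

*where $\Lambda$ is entire and $A$ is holomorphic for $|\mathrm{Im}\,t|<2\pi/\sqrt a$. In particular, the high-temperature expansion converges to $Z_d$ for $\tau>\sqrt a/2\pi$, and it may be differentiated term by term.*

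The Taylor coefficients of $R$ follow by expanding $e^{-tE}$ in (11). Convergent expansions of this kind are known for other spectra [21].

## III. Results and discussion

### A. Thermal quantities at high temperature

For $d=1$, the only nonzero coefficients are $w_0=c_+/\sqrt a$ and $w_2=c_-/\sqrt a$, and $R(0)=\frac12$. Equations (12) and (13) give $\Lambda=\sqrt{\kappa/a}\,I_1(\sqrt\kappa\,t)$, where $I_1$ is the modified Bessel function, and

$$
Z_1=\frac{\tau}{r\sqrt\alpha}+\frac12-\frac1{r\alpha}+\frac{1-\alpha}{2r\alpha^{3/2}}\frac{\ln\tau}\tau+O(\tau^{-1}).
$$

Consequently,

$$
\mathcal U_1=\tau+\frac1{\sqrt\alpha}-\frac{r\sqrt\alpha}2+o(1),\qquad \mathcal S_1=\ln\frac{\tau}{r\sqrt\alpha}+1+o(1),
$$

$$
\mathcal C_1=1+\frac{1-\alpha}\alpha\,\frac{\ln\tau}{\tau^2}+O(\tau^{-2}). \tag{15}
$$

For $d=2$ we have $\Pi\,dx=2E\,dE/a$. A tower with linear $P$ contributes $\frac12P(x_0)-\int_0^{x_0}P\,dx-P'/12$ to $R(0)$. Therefore

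$$
Z_2=\frac{2(1+t)e^{-t}}{at^2}+R_0+O(t),\qquad R_0=\frac{L+\delta^2}2-\frac16. \tag{16}
$$

For $d\ge3$, the roots of $Q$ are symmetric about zero, and the sum of their squares is $d(d-1)(d-2)/12$. With $X=x+q$ and $\lambda=2q$, this gives

$$
\Pi=\frac{2g_d}{(d-1)!}\left[X^{d-1}+\frac{(d-1)(d-2)}2\left(q^2-\frac d{12}\right)X^{d-3}+O(X^{d-5})\right].
$$

By (9), the density of states is then

$$
\Pi\frac{dx}{dE}=\frac{2g_d\,a^{-d/2}}{(d-1)!}\left[E^{d-1}+\frac{(d-1)(d-2)}2\gamma_dE^{d-3}+O(E^{d-5})\right],
$$

where $\gamma_d=a(q^2-d/12)-\kappa/(d-1)$. Its Laplace transform fixes the first three Taylor coefficients of $A$ in (14). Together with (16), we find for all $d\ge2$

$$
Z_d=2g_d\left(\frac{\tau}{2r\sqrt\alpha}\right)^d\left[1+\frac{\gamma_d}{2\tau^2}+o(\tau^{-2})\right],
$$

$$
\mathcal U_d=d\tau-\frac{\gamma_d}\tau+o(\tau^{-1}),\qquad \mathcal C_d=d+\frac{\gamma_d}{\tau^2}+o(\tau^{-2}), \tag{17}
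$$

with

$$
\gamma_2=aR_0-1=\frac{2r}\lambda\left(L+\delta^2-\frac13\right)-1,\qquad \gamma_d=\frac{d-\alpha}{(d-1)\alpha}-\frac{d\,\alpha r^2}3\quad(d\ge3). \tag{18}
$$

The free energy and entropy follow from the definitions in Sec. II A.

### B. The one-dimensional oscillator at all temperatures

In this subsection we also allow $\alpha=0$. For each $\alpha$, the entropy increases continuously from $0$ to $\infty$ with $\tau$. We may therefore regard the specific heat as a function $\mathcal C_1(\mathcal S;\alpha)$ at fixed $r$. From (7),

$$
\frac{E_{xx}}{E_x}=-\frac{r(1-\alpha)}{(1+\alpha rx)(1+2rx+\alpha r^2x^2)}.
$$

This ratio increases strictly with $\alpha$ on $[0,1]$, vanishes at $\alpha=1$, and is positive for $\alpha>1$. Lemma 1 then gives

$$
\mathcal C_1(\mathcal S;\alpha')<\mathcal C_1(\mathcal S;\alpha)\qquad\text{for }0\le\alpha\le1,\ \alpha'>\alpha. \tag{19}
$$

At $\alpha=1$ the levels are $1+rn$, so $\mathcal C_1=(rt/2)^2/\sinh^2(rt/2)<1$. By (19), $\mathcal C_1<1$ for all $\alpha\ge1$. The non-strict form of this implication also follows from the theorem of [17] on monotone log-concave sequences.

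For $0<\alpha<1$, (15) shows that $\mathcal C_1$ approaches $1$ from above. It also tends to $0$ as $\tau\to0$, so it attains a maximum $\mathcal C_{\max}(\alpha)>1$. Applying (19) at the entropy where the curve for $\alpha'$ peaks shows that $\mathcal C_{\max}$ is strictly decreasing.

At $\alpha=0$, the function in Lemma 2 is

$$
\Phi(s)=\frac{e^{(r-1)s}}{2r}\,\frac{rs}{\sinh rs},\qquad\sigma=r-1 .
$$

It is bounded. It is also log-concave, because $\partial_y^2\ln(y/\sinh y)=\sinh^{-2}y-y^{-2}<0$. Hence the undeformed oscillator has $\sup_\tau\mathcal C_1=2$ for $r\le1$, and it exceeds $2$ for $r>1$.

At fixed temperature, $\mathcal C_1$ is continuous as $\alpha\to0$, by dominated convergence with $E_n\ge\sqrt{1+2rn}$. Combining these facts with (19) proves the next result.

**Theorem 2.** *For the one-dimensional oscillator:*

1. *At fixed $r$ and fixed entropy, the specific heat decreases strictly with $\beta$ on $[0,\beta_0]$.*
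2. *For each $r$, $\mathcal C_1<1$ at all temperatures if and only if $\beta\ge\beta_0$. For $0<\beta<\beta_0$, it has a maximum $\mathcal C_{\max}>1$ that decreases strictly with $\beta$.*
3. *$\mathcal C_1<2$ for all temperatures and all $\beta>0$ if and only if $\hbar\omega\le m_0c^2$. In that case, $\mathcal C_{\max}\to2$ as $\beta\to0$.*

The value $\beta_0$ singled out in [11] thus has a thermodynamic meaning, although it places no bound on $\beta$. The specific heat overshoots its high-temperature limit exactly when $\hbar\sqrt\beta<\hbar/m_0c$. In that regime, at given $r$, the height of the peak determines the minimal length.

### C. The two-dimensional oscillator at all temperatures

Equation (17) decides whether $\mathcal C_2$ approaches $2$ from above or below. To exclude an overshoot at intermediate temperatures, we study

$$
K(s)=\sum_{N\ge0}(N+L)\,e^{-y(N)}+\sum_{j\ge1}j\,e^{-y(j+\delta)},\qquad y(x)=sx(x+\lambda).
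$$

**Lemma 3.** *For $\lambda\ge300$, the function $sK(s)$ is log-concave on $(0,\infty)$.*

*Proof.* By (2), it suffices to show that $\mathrm{Var}(y)<1$ for the probability distribution defined by the terms of $K$. We use $\mathrm{Var}(y)\le\langle(y-\text{const})^2\rangle$, and put $\epsilon=1/\lambda$ and $h=s\lambda$.

*Case $h\le1$.* Let $z(x)=s(x+\frac12)(x+\lambda-\frac12)$, which differs from $y$ by a constant. Put

$$
F(z)=z^2e^{-z},\qquad f(x)=F'(z(x))=(2z-z^2)e^{-z},\qquad H_1=(x+L)f,\qquad H_2=(x-\delta)f.
$$

The inequality $\langle(z-1)^2\rangle<1$ is equivalent to

$$
\Sigma:=\sum_{N\ge0}H_1(N)+\sum_{j\ge0}H_2(j+\delta)>0 .
$$

Apply (5) to $H_1$ with $x_0=-\frac12$, and (4) to $H_2$ with $x_0=\delta$. The two integrals add up to

$$
\int_{-1/2}^\infty(2x+\lambda)f\,dx+\int_{-1/2}^\delta(\delta-x)f\,dx .
$$

The first term equals $[F(\infty)-F(0)]/s=0$. The second is nonnegative, since $0\le z\le h\le1$ on $[-\frac12,\frac12]$. For the boundary terms we have

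$$
H_1'(-\tfrac12)=2s(L-\tfrac12)(\lambda-1)\ge2s(\lambda-1)^2,\qquad H_2(\delta)=0,\qquad H_2'(\delta)=f(\delta)\le2h .
$$

It follows that

$$
s\Sigma\ge\frac{h^2(1-4\epsilon)}{12}-\frac M{384},\qquad M=s\int_{-1/2}^\infty|H_1^{(4)}|\,dx+s\int_\delta^\infty|H_2^{(4)}|\,dx. \tag{20}
$$

To bound $M$, let $v=z'=s(2x+\lambda)$. Then $v^2=s^2(\lambda-1)^2+4sz\le h(1+4\epsilon z)$, and

$$
f'''=v^3F^{(4)}+6svF''',\qquad f^{(4)}=v^4F^{(5)}+12sv^2F^{(4)}+12s^2F''' .
$$

For $x\ge-\frac12$ we have $(x+L)+\max(x-\delta,0)\le1.01\,(2x+\lambda)$. Using $dz=v\,dx$, we get

$$
M\le\int_{-1/2}^\infty\left(1.01\,v|f^{(4)}|+8s|f'''|\right)dx\le1.01\int_0^\infty\left(v^4|F^{(5)}|+20sv^2|F^{(4)}|+60s^2|F'''|\right)dz .
$$

For $n=3,4,5$,

$$
|F^{(n)}|=|z^2-2nz+n(n-1)|\,e^{-z}\le(z^2+20)e^{-z}.
$$

The moments of order $0$, $1$ and $2$ of the last function are $22$, $26$ and $64$. Hence

$$
M\le1.01\,h^2\,(22+648\epsilon+4424\epsilon^2)<25h^2 .
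$$

Since $32(1-4\epsilon)>25$, (20) gives $\Sigma>0$.

*Case $h\ge1$.* Put $\bar y=h/(e^h-1)\in(0,1)$ and $\phi(y)=[(y-\bar y)^2-1]e^{-y}$. It suffices to prove that

$$
\sum_{N\ge0}\phi(y(N))+\epsilon\Big[\sum_{N\ge0}(N+\delta)\phi(y(N))+\sum_{j\ge1}j\,\phi(y(j+\delta))\Big]<0. \tag{21}
$$

The geometric distribution, together with $\sinh(h/2)/(h/2)\ge25/24$, gives

$$
\sum_{N\ge0}\phi(hN)=\frac{(h/2)^2\sinh^{-2}(h/2)-1}{1-e^{-h}}\le-\frac{49}{625}.
$$

Now $y(N)=hN+\epsilon hN^2$, and $\phi'(y)=[2-(y-\bar y-1)^2]e^{-y}\le2e^{-y}$. So the first sum in (21) exceeds $\sum\phi(hN)$ by at most

$$
2\epsilon\sum_NhN^2e^{-hN}\le2\epsilon\sum_NN^2e^{-N}<4\epsilon .
$$

In the bracket of (21), the term $\delta\phi(0)$ is at most $\frac12$. All other weights are positive, and those with $N\le x<N+1$ add up to at most $2N+1$. Also $\phi(y)\le y^2e^{-y}$ and $y(x)\ge x$. The bracket is therefore at most

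$$
\frac12+\sum_{N\ge0}(2N+1)\sup_{y\ge N}y^2e^{-y}=\frac12+\frac{16}{e^2}-\frac3e+\sum_{N\ge1}(2N^3+N^2)e^{-N}<16 .
$$

Here we used $\sum N^2e^{-N}=e(e+1)/(e-1)^3<2$ and $\sum N^3e^{-N}=e(e^2+4e+1)/(e-1)^4<6.01$. Altogether, the left side of (21) is below $-49/625+20\epsilon<0$. $\square$

For any $\lambda$, apply (4) to the two sums in $K$, with $x_0=0$ and $x_0=\delta$. The integrals add up to $1/s+\delta^2/2+O(s)$, and the boundary terms to $L/2-1/6+O(s)$. The remainders are $O(s)$, as one sees by rescaling $x+\lambda/2$ by $\sqrt s$. Hence $K=1/s+R_0+O(s)$.

The function of Lemma 2 is thus

$$
\Phi(s)=se^{-s}K(as)=a^{-1}[1+\gamma_2s+O(s^2)].
$$

It is bounded, and by Lemma 3 it is log-concave for $\lambda\ge300$. Lemma 2 and (18) now give the last result.

**Theorem 3.** *Let $\beta m_0\hbar\omega\le1/300$. With all angular momenta included, the two-dimensional oscillator satisfies $\mathcal C_2\le2$ at every temperature if and only if*

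$$
\frac{\hbar\omega}{m_0c^2}\le\frac{\lambda}{2\left(L+\delta^2-\frac13\right)}=\frac12\left[1+\frac{\delta^2+\delta-\frac13}{\lambda}\right]^{-1}. \tag{22}
$$

*For every $\beta>0$, the condition $\gamma_2\le0$ remains necessary.*

The hypothesis holds whenever the minimal length is below $1/18$ of the oscillator length $\sqrt{\hbar/m_0\omega}$. We have not optimized the constant $300$, but Lemma 3 needs some restriction. At $\lambda=1$, $K$ is the rigid-rotor sum, and $sK=1+s/3+s^2/15+\dots$ is not log-concave.

Table I collects the comparison with [11].

| | Ref. [11] | This work |
|---|---|---|
| Range | $r=1$, $\beta>\beta_0$, $d=1,2$ | all $r$, $\beta>0$ and $d$ |
| Angular degeneracy | omitted | included |
| Leading term of $Z_1$ | $2\pi\tau^2/(\alpha\sqrt{\alpha-1})$ | $\tau/(r\sqrt\alpha)$ |
| Leading term of $Z_2$ | $\pi\tau^2/(4\alpha\sqrt{\alpha-1})$ | $\tau^2/(2\alpha r^2)$ |
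| Limit of $\mathcal C$ | $2$ | $d$ |
| Role of $\beta_0$ | lower bound on $\beta$ | threshold for a peak of $\mathcal C_1$ |

*Table I. Earlier and present results.*

## IV. Conclusion

We have obtained the partition function of the Dirac oscillator with a minimal length in every dimension and at every temperature, together with a convergent high-temperature expansion. In one dimension, the Compton wavelength is the exact threshold for a specific-heat peak, and $\hbar\omega=m_0c^2$ is the exact threshold for the bound $2k_B$. In two dimensions, the corresponding threshold is (22).

Two questions remain open. The sufficiency of $\gamma_2\le0$ is proved only for $\lambda\ge300$. For $d\ge3$, we have the exact function (13) and the expansion (17), but no sharp bound valid at all temperatures.
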